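\documentclass{amsart}
\usepackage{amssymb,amscd}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}

\title[Transfer for tame polynomial monads]{A short proof of the transfer theorem\\ for tame polynomial monads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\Ee{\mathcal{E}}
\def\Alg{\mathrm{Alg}}
\def\bC{\mathbf{C}}
\def\bG{\mathbf{G}}
\def\id{\mathrm{id}}
\newcommand{\pp}{\mathbin{\square}}
\DeclareMathOperator*{\colim}{colim}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{defin}[subsection]{Definition}
\newtheorem{pro}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{corol}[subsection]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{example}[subsection]{Example}

\begin{document}
\setcounter{tocdepth}{1}

\begin{abstract}
We give an elementary proof of the theorem of Batanin and Berger that algebras over a tame polynomial monad carry a (relatively) left proper transferred model structure. After a normalisation of the attaching map, a free algebra extension is the colimit of a diagram in which no arrow lowers the degree. Tameness then exhibits this colimit directly as a cell complex.
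\end{abstract}

\maketitle
{\footnotesize\tableofcontents}

\section*{Introduction}

To transfer a model structure to the algebras over a monad, one has to control \emph{free algebra extensions}, the pushouts of an algebra $X$ along a free map $FK\to FL$. For monoids, Schwede and Shipley \cite{SS} filtered such a pushout by means of punctured cubes, and Muro \cite{Muro} did so for non-symmetric operads. Batanin and Berger \cite{BB} found a combinatorial condition on a polynomial monad, \emph{tameness}, which guarantees a filtration of this kind. It holds in both cases, and also for reduced symmetric, cyclic and higher operads. The purpose of this article is to give a short proof of their main result \cite[Theorems 0.1 and 8.1]{BB}. Its hypotheses are recalled in Sections \ref{model} and \ref{poly}.

\begin{theorem}[Batanin--Berger]\label{main}
Let $T$ be a tame polynomial monad and let $\Ee$ be a compactly generated monoidal model category.
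\begin{itemize}
\item[(a)] If $\Ee$ satisfies the monoid axiom, then $T$-algebras in $\Ee$ form a model category with componentwise weak equivalences and fibrations. It is relatively left proper: the class of weak equivalences between algebras with cofibrant components is stable under cobase change along cofibrations.
\item[(b)] If $\Ee$ is strongly $h$-monoidal, this model structure exists and is left proper.
\end{itemize}
\end{theorem}

Most of the original proof \cite[Sections 5--7]{BB} is spent on the filtration. Internal algebra classifiers and Weber's theorem on algebraic Kan extensions \cite{Weber} express the pushout as a colimit over operations with three kinds of inputs, $X$, $K$ and $L$. This colimit is then analysed with four auxiliary monads and two finality arguments. The generalisations of Batanin--White \cite{BW} and Batanin--De Leger--White \cite{BDW} also go through classifiers. A second route starts from the filtration for algebras over an arbitrary operad, due to Elmendorf--Mandell \cite[Section 12]{EM} and Harper \cite[Proposition 7.32]{Harper}; see \cite{PS,Carmona} for coloured operads. There one constructs the enveloping operad of $X$ by one coequaliser, presents the pushout by a second, and defines attaching maps inductively. To reach Theorem \ref{main} one would still have to compute the enveloping operad, with its symmetric group actions, in the tame case.

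On both routes the map $K\to X$ lowers the filtration degree, and one has to reconcile it with the remaining structure. We remove this map at the outset, by replacing $K\to L$ with its cobase change $X\to Y=X\cup_KL$. Two kinds of inputs are left, as in the category which defines tameness. The arrows of this category index the relations in the evident presentation of the pushout. The only other arrows needed turn $X$'s into $Y$'s, and they \emph{raise} the degree. Each punctured cube is therefore already part of the diagram in lower degrees, and its attaching map is part of a colimit cocone. No theory of classifiers, enveloping operad or finality argument is required.

The ingredients have a history. Computing the pushout from a reflexive coequaliser is the method of \cite{EM,Harper}. Extensions along a map out of the whole underlying object appear in Berger--Moerdijk \cite[Section 5]{BM}, and the replacement above is used in \cite[Proposition 2.12]{BB} to make $K$ cofibrant. Our contribution is the observation that, made first, this replacement reduces the filtration to the two short proofs of Section \ref{ext}. The homotopical deduction follows the pattern of \cite{SS} and \cite[Sections 2--3]{BB}. Since we attach one cell at a time, we can omit the study of $h$-cofibrant objects and of coproducts of weak equivalences made in \cite{BB}.

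The article has four sections. The first two fix definitions and recall standard facts. Section \ref{ext} constructs the filtration and Section \ref{transfer} proves Theorem \ref{main}. From \cite{BB} the proof takes only definitions. Beyond basic facts on monads and model categories, it quotes the classical gluing lemmas and Kan's transfer theorem.

\section{Gluing in monoidal model categories}\label{model}

Throughout, $\Ee$ is a closed symmetric monoidal model category \cite{Hovey}. A \emph{chain} is a diagram indexed by an ordinal which is continuous at limit ordinals. The \emph{$\otimes$-cofibrations} form the least class which contains the cofibrations and is closed under cobase change, transfinite composition, retracts and tensoring with objects. A map $M\to N$ is an \emph{$h$-cofibration} if $P\cup_MN\to P'\cup_MN$ is a weak equivalence for every weak equivalence $P\to P'$ under $M$.

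\begin{defin}[\cite{SS,BB}]
The monoidal model category $\Ee$
\begin{itemize}
\item is \emph{compactly generated} if it is cofibrantly generated, all objects are small relative to $\otimes$-cofibrations, and weak equivalences are closed under filtered colimits along $\otimes$-cofibrations;
\item satisfies the \emph{monoid axiom} if transfinite composites of cobase changes of maps $Z\otimes w$, with $Z$ any object and $w$ a trivial cofibration, are weak equivalences;
\item is \emph{strongly $h$-monoidal} if $Z\otimes w$ is an $h$-cofibration for every object $Z$ and cofibration $w$, and tensor products of weak equivalences are weak equivalences.
\end{itemize}
\end{defin}

Taking for $Z$ the unit shows that a strongly $h$-monoidal $\Ee$ is left proper. The condition on filtered colimits is used only in the following form.
\begin{itemize}
\item[(C)] A levelwise weak equivalence between chains of $\otimes$-cofibrations induces a weak equivalence on colimits.
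\end{itemize}

\begin{lem}[{cf. \cite[Proposition 1.8]{BB}}]\label{gluing}
A levelwise weak equivalence from a span $P\leftarrow M\xrightarrow{w}N$ to a span $P'\leftarrow M'\xrightarrow{w'}N'$ induces a weak equivalence on pushouts if either
\begin{itemize}
\item[(a)] all six objects are cofibrant and $w,w'$ are cofibrations, or
\item[(b)] $\Ee$ is left proper and $w,w'$ are $h$-cofibrations.
\end{itemize}
\end{lem}

\begin{proof}
Part (a) is \cite[Lemma 5.2.6]{Hovey}, and (b) for cofibrations $w,w'$ is \cite[Proposition 13.5.4]{Hirschhorn}. For (b) in general, factor $M\to P$ and $M'\to P'$ functorially into cofibrations followed by weak equivalences $\tilde P\to P$ and $\tilde P'\to P'$. The quoted case, applied to the left legs, shows that $\tilde P\cup_MN\to\tilde P'\cup_{M'}N'$ is a weak equivalence. As $w,w'$ are $h$-cofibrations, these two pushouts map to the original ones by weak equivalences.
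\end{proof}

\begin{corol}[{cf. \cite[Proposition 2.5]{BB}}]\label{monoid}
If $\Ee$ is compactly generated and strongly $h$-monoidal, it satisfies the monoid axiom.
\end{corol}

\begin{proof}
Let $M\to N$ be a trivial cofibration tensored with an object. Comparing $P\leftarrow M=M$ with $P\leftarrow M\to N$ by Lemma \ref{gluing}(b) shows that its cobase changes are weak equivalences. For transfinite composites use induction, comparing with a constant chain by (C) at limit ordinals.
\end{proof}

\subsection{Pushout-products}
Fix a set $I$ of colours. A \emph{collection} is an object of $\Ee^I$, and collections carry the componentwise model structure. For a finite set $S$ with a colouring $s:S\to I$ and a collection $X$, put $X^S=\bigotimes_{e\in S}X_{s(e)}$. We suppress the symmetry isomorphisms induced by colour-preserving bijections. For a map of collections $u:K\to L$ and $S\neq\emptyset$, the map
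\[
u^{\square S}:\;Q^S(u)=\colim_{R\subsetneq S}\,K^{S\setminus R}\otimes L^R\longrightarrow L^S
\]
is the iterated pushout-product of the maps $u_{s(e)}$, $e\in S$. It has two standard properties.
\begin{itemize}
\item[(P1)] If $u$ is a cofibration, a trivial cofibration, or a cofibration with cofibrant domain, then so is $u^{\square S}$.
\item[(P2)] A pushout square $u\to v$ induces a pushout square $u^{\square S}\to v^{\square S}$.
\end{itemize}
The first follows by induction from the pushout-product axiom. For the second it suffices to change one factor in a binary pushout-product. Let $u:K\to L$ and $w:M\to N$ be maps in $\Ee$, and let $v$ be the cobase change of $u$ along $K\to X$. Since $\otimes$ preserves pushouts, $v\pp w$ is obtained from $u\pp w$, viewed as a map under $K\otimes N$, by pushing out along $K\otimes N\to X\otimes N$. Hence it is a cobase change of $u\pp w$.

\section{Polynomial monads and tameness}\label{poly}

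We spell out the definitions of \cite[Section 6]{BB} in terms of operations. As there, polynomial monads are assumed finitary.

\subsection{Operations and algebras}
A \emph{polynomial monad} $T$ with colours $I$ has a set of operations. An operation $b$ has a target $t(b)\in I$ and a finite set $E_b$ of inputs, coloured by $s:E_b\to I$. For each $i\in I$ there is a unit $1_i$, whose target and single input have colour $i$. Operations $(b_e)_{e\in E_b}$ with $t(b_e)=s(e)$ can be substituted into $b$. The result $b(b_e)$ has target $t(b)$, and its coloured set of inputs is identified with $\coprod_eE_{b_e}$. Substitution, together with these identifications, is associative and unital.

These data define a monad $(T,\mu,\eta)$ on $\Ee^I$ with
\[
(TX)_i=\coprod_{t(b)=i}X^{E_b}.
\]
We write $\xi:TX\to X$ for the structure map of an algebra, $\xi_b:X^{E_b}\to X_{t(b)}$ for its components, and $F:\Ee^I\to\Alg_T$ for the free algebra functor. Since $\otimes$ preserves colimits in each variable, $T$ preserves reflexive coequalisers and filtered colimits. Hence these colimits of algebras are computed in $\Ee^I$, and $\Alg_T$ is complete and cocomplete. The forgetful functor is omitted from the notation.

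\subsection{Marked operations}\label{marked}
A \emph{marked operation} is a pair $(b,S)$ with $S\subset E_b$. Its \emph{degree} is $|S|$ and its target is $t(b)$. Let $b'=b(b_e)$, where $b_e$ is a unit for every $e\in S$, and let $S'=\coprod_{e\in S}E_{b_e}\subset E_{b'}$. We call the family $(b_e)$ a \emph{contraction}
\[
\gamma:(b',S')\longrightarrow(b,S).
\]
It comes with a bijection $S'\cong S$. If $R'\subset S'$ and $R\subset S$ correspond under this bijection, the same family defines a contraction $\gamma_R:(b',R')\to(b,R)$.

Contractions compose by substitution. They form a category $\bC=\coprod_{i\in I}\bC_i$, where $\bC_i$ contains the marked operations with target $i$. The objects of $\bC$ are the elements of $T(1\sqcup1)$ and its arrows are the elements of $T(T1\sqcup1)$, computed in sets. It is the category denoted $\mathbf{T}^{\mathtt{T+1}}$ in \cite[Section 6.20]{BB}, where marked inputs are called $K$-edges.

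\begin{defin}[{\cite[Definition 6.19]{BB}}]
The polynomial monad $T$ is \emph{tame} if every connected component of $\bC$ has a terminal object.
\end{defin}

The degree is constant on components. By the unit law, the objects of degree $0$ in $\bC_i$ form a single component, with terminal object $(1_i,\emptyset)$.

\section{Free algebra extensions as cell complexes}\label{ext}

This section does not use the model structure. We first write a free algebra extension as a colimit, for any polynomial monad, and then use tameness to read off the cells.

\subsection{The diagram of an extension}\label{diagram}
Let $X$ be an algebra and let $u:K\to L$ and $g:K\to X$ be maps of collections. The \emph{free algebra extension} $X[u,g]$ is the pushout of $X\leftarrow FK\to FL$ in $\Alg_T$. Let
\[
v:X\longrightarrow Y=X\cup_KL
\]
be the cobase change of $u$ in $\Ee^I$. An algebra map $X[u,g]\to A$ is the same as a map of collections $h:Y\to A$ such that $hv$ is an algebra map. In particular $X[u,g]=X[v,\id]$.

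For a marked operation put
\[
D(b,S)=X^{E_b\setminus S}\otimes Y^S .
\]
A contraction $(b_e)$ to $(b,S)$ acts by $\bigotimes_{e\notin S}\xi_{b_e}\otimes Y^S$. By the algebra axioms this makes $D$ a functor on $\bC$. For $R\subsetneq S\subset E_b$ we introduce a further arrow, the \emph{marking} $m:(b,R)\to(b,S)$, and let $D(m)$ apply $v$ to the factors indexed by $S\setminus R$. Thus $D$ is a diagram on the directed graph $\bG_i$ formed by the objects of $\bC_i$, the contractions and the markings.

Contractions preserve the degree and markings raise it. Moreover, for $\gamma$ as in Section \ref{marked} and $R\subsetneq S$, the square
\begin{equation}\label{square}
\begin{CD}
D(b',R')@>{D(m')}>>D(b',S')\\
@V{D(\gamma_R)}VV@VV{D(\gamma)}V\\
D(b,R)@>{D(m)}>>D(b,S)
\end{CD}
\end{equation}
commutes. Indeed, units act as identities, so both composites are $\xi_{b_e}$ at $e\notin S$, the map $v$ at $e\in S\setminus R$, and the identity at $e\in R$.

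\begin{pro}\label{colimit}
For any polynomial monad, $X[u,g]_i=\colim_{\bG_i}D$. The canonical map $X_i\to X[u,g]_i$ is the coprojection at $(1_i,\emptyset)$.
\end{pro}

\begin{proof}
By its universal property, $X[u,g]$ is the coequaliser of the algebra maps
\[
d_0,d_1:F(TX\sqcup Y)\rightrightarrows FY
\]
given on generators by $(Tv,\eta)$ and $(\eta v\xi,\eta)$. The inclusion of $Y$ gives a common section, so the coequaliser is computed in $\Ee^I$.

For $c=(b,S)$ in $\bC_i$, let $j_c:D(c)\to Y^{E_b}\to(TY)_i$ apply $v$ to all unmarked factors and then include the summand $b$. Distributing $\otimes$ over coproducts gives
\[
T(TX\sqcup Y)_i=\coprod_{(b,S)\in\bC_i}(TX)^{E_b\setminus S}\otimes Y^S=\coprod_{\gamma:c'\to c\text{ in }\bC_i}D(c').
\]
On the summand $\gamma=(b_e)$, the map $d_0$ substitutes the $b_e$ into $b$, while $d_1$ evaluates them in $X$. That is, $d_0=j_{c'}$ and $d_1=j_cD(\gamma)$ on this summand.

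A family of maps $\phi_c:D(c)\to Z$ compatible with markings is freely determined by its members at the objects $(b,E_b)$. So these families are exactly those of the form $\phi_c=\phi j_c$, for a unique $\phi:(TY)_i\to Z$. Such a family is compatible with contractions if and only if $\phi d_0=\phi d_1$. This proves the first assertion. The second holds because $j_{(1_i,\emptyset)}=\eta v$.
\end{proof}

Now let $T$ be tame and fix $i\in I$. Well-order the components of $\bC_i$ of positive degree as $(C_\alpha)_{\alpha<\lambda}$, so that the degree is non-decreasing. Choose a terminal object in each.

\begin{theorem}\label{cells}
There is a chain $X_i=P_0\to P_1\to\cdots\to P_\lambda=X[u,g]_i$, with composite the canonical map, and pushout squares
\[
\begin{CD}
X^{E_b\setminus S}\otimes Q^S(u)@>{\id\otimes u^{\square S}}>>X^{E_b\setminus S}\otimes L^S\\
@VVV@VVV\\
P_\alpha@>>>P_{\alpha+1}
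\end{CD}
\]
in which $(b,S)$ is the terminal object of $C_\alpha$. For fixed $u$, the chain and the squares are natural in $(X,g)$.
\end{theorem}

\begin{proof}
Let $\bG^\alpha$ be the full subgraph of $\bG_i$ on the objects of degree $0$ and those of the $C_\beta$ with $\beta<\alpha$. Put $P_\alpha=\colim_{\bG^\alpha}D$. These objects form a chain, because at a limit ordinal $\bG^\alpha$ is the union of its predecessors. We have $P_0=D(1_i,\emptyset)=X_i$, and $P_\lambda=X[u,g]_i$ by Proposition \ref{colimit}.

Since markings raise the degree, the arrows of $\bG^{\alpha+1}$ outside $\bG^\alpha$ are the contractions in $C_\alpha$ and the markings which end in $C_\alpha$. All these markings start in $\bG^\alpha$.

Let $\phi$ be a cocone on $\bG^\alpha$ with vertex $Z$. To extend it over $C_\alpha$ compatibly with contractions is to give one map $\psi:D(b,S)\to Z$. The value at $(b',S')$ is then $\psi D(\gamma)$, where $\gamma$ is the unique contraction to $(b,S)$. Compatibility with the markings which end at $(b,S)$ means that
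\begin{equation}\label{boundary}
\psi D(m)=\phi_{(b,R)}\qquad\text{for all }m:(b,R)\to(b,S).
\end{equation}
This implies compatibility with every marking $m':(b',R')\to(b',S')$ ending in $C_\alpha$. Indeed, $\gamma_R$ lies in $\bG^\alpha$, so \eqref{square} gives
\[
\psi D(\gamma)D(m')=\psi D(m)D(\gamma_R)=\phi_{(b,R)}D(\gamma_R)=\phi_{(b',R')}.
\]
A cocone on $\bG^{\alpha+1}$ is therefore a pair $(\phi,\psi)$ satisfying \eqref{boundary}. In other words, $P_{\alpha+1}$ is the pushout of
\[
P_\alpha\longleftarrow\colim_{R\subsetneq S}D(b,R)\longrightarrow D(b,S),
\]
where the left map is given by the coprojections. The right map is $X^{E_b\setminus S}\otimes v^{\square S}$, which by (P2) is a cobase change of $X^{E_b\setminus S}\otimes u^{\square S}$. All choices were made in $\bC$, so the construction is natural.
\end{proof}

\begin{example}
For monoids, marked operations are words in the letters $X$ and $Y$. There is one component in each degree $n$, and its terminal object is the word $X(YX)^n$. Theorem \ref{cells} is then the filtration of Schwede and Shipley \cite{SS}, with cells $X^{\otimes(n+1)}\otimes u^{\square n}$.
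\end{example}

\section{Transfer and left properness}\label{transfer}

We now prove Theorem \ref{main}. Let $T$ be tame and let $\Ee$ be compactly generated. By Corollary \ref{monoid}, the monoid axiom holds in both parts of the theorem. A \emph{(trivial) cellular extension} is a transfinite composite of algebra maps $X\to X[u,g]$ in which every $u$ is a (trivial) cofibration.

\begin{proof}[Existence of the model structure]
Let $\mathcal I$ and $\mathcal J$ be the sets of generating cofibrations and generating trivial cofibrations of $\Ee^I$, obtained by placing those of $\Ee$ in a single colour. By Kan's theorem \cite[Theorem 11.3.2]{Hirschhorn}, the transferred model structure exists, with generating sets $F\mathcal I$ and $F\mathcal J$, under two conditions: the domains of each set are small relative to its relative cell complexes, and relative $F\mathcal J$-cell complexes are weak equivalences.

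Colimits of chains of algebras are computed componentwise. By Theorem \ref{cells} and (P1), each component of a (trivial) cellular extension is thus a transfinite composite of cobase changes of maps $Z\otimes w$, with $w$ a (trivial) cofibration. So cellular extensions are componentwise $\otimes$-cofibrations, and the first condition follows by adjunction from smallness in $\Ee$. The second follows from the monoid axiom.
\end{proof}

\begin{proof}[Left properness and relative left properness]
We treat (a) and (b) together. Call a map of $\Ee$ \emph{good} if it is a weak equivalence, with cofibrant domain and codomain in case (a). Call a map of algebras good if its components are. We have to show that a good map $f:X\to X'$ remains good after cobase change along a cofibration $X\to A$.

\emph{Step 1: a single extension.} Suppose that $A=X[u,g]$ for a cofibration $u:K\to L$, so that $A\cup_XX'=X'[u,fg]$. In case (a) we may assume that $K$ is cofibrant, by replacing $(u,g)$ with $(v,\id)$ as in Section \ref{diagram}. For each colour $i$, Theorem \ref{cells} gives a map of chains $P_\alpha\to P'_\alpha$ starting with $f_i$. We show by induction that all these maps are good.

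The map $P_{\alpha+1}\to P'_{\alpha+1}$ is induced on the pushouts of the rows by
\[
\begin{CD}
P_\alpha@<<<X^V\otimes Q^S(u)@>>>X^V\otimes L^S\\
@VVV@VV{f^V\otimes\id}V@VV{f^V\otimes\id}V\\
P'_\alpha@<<<(X')^V\otimes Q^S(u)@>>>(X')^V\otimes L^S
\end{CD}
\]
where $V=E_b\setminus S$ and $S\neq\emptyset$. In case (b), strong $h$-monoidality says that the labelled maps are weak equivalences and that the right-hand horizontal maps are $h$-cofibrations. So Lemma \ref{gluing}(b) applies.

In case (a), $Q^S(u)\to L^S$ is a cofibration between cofibrant objects by (P1). Tensoring with a cofibrant object preserves such cofibrations, and by Ken Brown's lemma it preserves good maps. Apply this one tensor factor at a time. (The cofibrant factor $Q^S(u)$ or $L^S$ is always present, so the unit of $\Ee$ need not be cofibrant.) We find that the labelled maps are good and that the right-hand horizontal maps are cofibrations. So Lemma \ref{gluing}(a) applies. Moreover both chains consist of cofibrations, and hence of cofibrant objects.

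In both cases the chains consist of $\otimes$-cofibrations, and (C) gives the induction step at limit ordinals. Thus $X[u,g]\to X'[u,fg]$ is good. We have also seen that $X\to X[u,g]$ and $X'\to X'[u,fg]$ are componentwise $\otimes$-cofibrations, and componentwise cofibrations in case (a).

\emph{Step 2: an arbitrary cofibration.} A cofibration $X\to A$ is a retract, under $X$, of a cellular extension, and good maps are closed under retracts. So we may assume that $X\to A$ is the composite of a chain $(A_\beta)$ of extensions as in Step 1. The maps $A_\beta\to A_\beta\cup_XX'$ are good by induction on $\beta$. At successor ordinals this is Step 1. At limit ordinals it follows from (C) and the last sentence of Step 1. This completes the proof of Theorem \ref{main}.
\end{proof}

\begin{remark}
Keeping only those stages of the chain of Theorem \ref{cells} at which a degree is completed gives a functorial sequence indexed by the natural numbers, as in \cite[Theorem 7.11]{BB}. The arguments above apply to each of its stages. They therefore also give the (relative) $\otimes$-adequacy of $T$ recorded in \cite[Theorem 8.1]{BB}.
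\end{remark}

\end{document}
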